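\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\bbc}{\mathbb C}

\begin{document}
\title[The integrated periodogram of extremal events]{A short proof of the functional central limit theorem for the integrated periodogram of extremal events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the functional central limit theorem of Mikosch and Zhao for the integrated periodogram of extremal events in a regularly varying, strongly mixing sequence. The proof needs neither chaining nor covariances between distinct large lags, and one argument covers both the integral and its Riemann sums. The H\"older exponent of the weight function may be $1/2$, where more than $3/4$ was required before. For the standardized periodogram we show that the originally stated centering is off by a factor which cannot be neglected, and we prove the corrected statement.
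\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Regular variation and the extremogram}\label{sec:setting}
Let $(X_t)_{t\in\mathbb Z}$ be a strictly stationary sequence in $\mathbb R^d$ which is regularly varying with index $\alpha>0$. Thus, with $nP(|X_0|>a_n)\to1$, the measures $nP(a_n^{-1}(X_1,\ldots,X_h)\in\cdot)$ converge vaguely on $\overline{\mathbb R}^{dh}\setminus\{0\}$, for each $h\ge1$, to a non-null Radon measure $\mu_h$ which is homogeneous of order $-\alpha$. Fix a Borel set $A$, bounded away from zero, with $\mu_1(\partial A)=0<\mu_1(A)$. Then the limits
\[
\gamma_A(t_1,\ldots,t_j)=\lim_{n\to\infty}nP\big(a_n^{-1}X_t\in A\text{ for all }t\in\{0,t_1,\ldots,t_j\}\big)
\]
exist, because the sets involved are continuity sets. The case $j=1$ is the \emph{extremogram} $\gamma_A(h)$ of Davis and Mikosch \cite{DM}. We put $\rho_A(h)=\gamma_A(h)/\gamma_A(0)$.

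For integers $m=m_n\to\infty$ with $m/n\to0$, write
\[
I_t=\one\{a_m^{-1}X_t\in A\},\quad p_h=EI_0I_h,\quad \wt I_t=I_t-p_0,\quad \Gamma(h)=p_h-p_0^2 .
\]
Note that $mp_h\to\gamma_A(h)$ and $p_h\le p_0=O(1/m)$. The sample extremogram and its normalized fluctuations are
\[
\wt\gamma_A(h)=\frac mn\sum_{t=1}^{n-h}\wt I_t\wt I_{t+h},\qquad
Z_{n,h}=(n/m)^{1/2}\big(\wt\gamma_A(h)-E\wt\gamma_A(h)\big),\qquad 0\le h<n .
\]

\subsection{The integrated periodogram}
Let $g\ge0$ be a continuous function on $\Pi=[0,\pi]$. Integrating the periodogram $I_{n,A}(\la)=(m/n)|\sum_{t=1}^n\wt I_te^{-it\la}|^2$ against $g$ gives
\[
J_{n,A}(x)=\int_0^xI_{n,A}(\la)g(\la)\,d\la=\psi_0(x)\wt\gamma_A(0)+2\sum_{h=1}^{n-1}\psi_h(x)\wt\gamma_A(h),\qquad x\in\Pi,
\]
where $\psi_h(x)=\int_0^x\cos(h\la)g(\la)\,d\la$. The discretized version $\wh J_{n,A}$ is obtained on replacing $\psi_h$ by its Riemann sum at the Fourier frequencies $\omega_n(j)=2\pi j/n$,
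\[
\wh\psi_h(x)=\frac{2\pi}n\sum_{j:\,0<\omega_n(j)\le x}g(\omega_n(j))\cos(h\omega_n(j)).
\]
The standardized versions are $J^\circ_{n,A}=J_{n,A}/\wt\gamma_A(0)$ and $\wh J^\circ_{n,A}=\wh J_{n,A}/\wt\gamma_A(0)$.

\subsection{Earlier work and the method of proof}
Functional limit theory for the integrated periodogram goes back to Grenander and Rosenblatt \cite{GR}; Dahlhaus \cite{Da} connected it with empirical processes. The theorem for extremal events is the main result of Mikosch and Zhao \cite{MZ} (Theorem~15 in the arXiv version), and we know of no other proof of it. Related results for random fields, under much faster mixing and other growth conditions on $m$, are due to Damek et al.\ \cite{DMZZ} and Niu et al.\ \cite{NCWZ}.

The difficulty is to show that the large lags are negligible, uniformly in $x$. In \cite{MZ} the covariances of $\wt\gamma_A$ at pairs of lags are estimated by a case analysis of fourth moments. They are fed into a two-parameter chaining argument adapted from Kl\"uppelberg and Mikosch \cite{KM}, which is then reworked for the Riemann sums. We keep the classical truncation and dyadic grouping of the lags, but replace the rest by one estimate on each of three ranges. Let $\ell$ be slightly smaller than $m$.
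\begin{itemize}
\item \emph{Lags up to order $\ell$.} A stretch of the sample with $s$ extreme events has a periodogram of total mass proportional to $s$, and anti-clustering controls $s^2$. So it is enough to have a maximal inequality for random measures which involves only their total masses.
\item \emph{Lags from $\ell$ to $m^{12}$.} The Cauchy--Schwarz inequality and the variance at a single lag suffice.
\item \emph{Larger lags.} Here powers of $m$ may be wasted, and a crude martingale bound applies.
\end{itemize}

The tools have well-known sources. For independent summands our maximal inequality expresses the type~2 property of the inclusion of the functions of bounded variation into the bounded functions; see Pisier and Xu \cite{PX}. We reach the mixing case through the maximal coupling of Berbee \cite{Be} and the idea of Bradley \cite{Br} of estimating its error by Khintchine's inequality. Trapezoidal lag windows are those of de la Vall\'ee Poussin (see \cite{Zy}), and martingale approximation goes back to Gordin \cite{Go}. No result of \cite{MZ} or \cite{DM} is used.

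Section~\ref{sec:prelim} collects the auxiliary results and Section~\ref{sec:fclt} states the theorem. The maximal inequality is proved in Section~\ref{sec:max} and the theorem in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
We write $\|\cdot\|$ for the supremum norm on $\Pi$ and $\|\cdot\|_p$ for the norm of $L^p(P)$. The letter $c$ stands for constants which do not depend on $n$ or on the lags, and $n$ is always taken large enough.

\subsection{Mixing conditions}
Let $\mathcal F_t=\sigma(X_s,s\le t)$, and let $\xi_h$ be the supremum of $|P(B\cap C)-P(B)P(C)|$ over $B\in\mathcal F_0$ and $C\in\sigma(X_s,s\ge h)$. We use the standard inequality
\begin{equation}\label{eq:cov}
|\cov(U,V)|\le4\xi
\end{equation}
for real variables bounded by $1$ whose $\sigma$-fields have strong mixing coefficient at most $\xi$; see \cite[Theorem 17.2.1]{IL}. The following is the condition of \cite{DM,MZ}.

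\subsubsection*{Condition {\rm(M1)}}
There are integers $r=r_n\to\infty$ such that
\[
r/m\to0,\qquad m^3/n\to0,\qquad (n/m)\,\xi_r\to0,\qquad m\sum_{h\ge r}\xi_h\to0,
\]
and, for every $\epsilon>0$,
\begin{equation}\label{eq:ac}
\lim_{k\to\infty}\limsup_{n\to\infty}\sum_{h=k}^{r}P(|X_h|>\epsilon a_m\mid|X_0|>\epsilon a_m)=0 .
\end{equation}

We assume (M1) from now on. It forces $t^2\xi_t\to0$: for $n=t^3$ and large $t$ we have $r\le m\le t$, so that $t^2\xi_t\le(n/m)\xi_r$. Hence $\varepsilon_n=\sup_{t\ge r/2}t^2\xi_t\to0$. The integers $\ell=\lceil m\,(r/m+(n/m)\xi_r+\varepsilon_n)^{1/2}\rceil$ therefore satisfy
\begin{equation}\label{eq:ell}
r\le\ell=o(m),\qquad(n/\ell)\,\xi_\ell\to0,\qquad m\varepsilon_n/\ell\to0 .
\end{equation}
Since $A$ is bounded away from zero, \eqref{eq:ac} gives $\lim_k\limsup_nm\sum_{k<h\le r}p_h=0$. For $r<h\le6\ell$ we use $p_h\le p_0^2+\xi_h$ and $m\ell p_0^2\to0$, and obtain
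\begin{equation}\label{eq:kappa}
\kappa_k:=\limsup_{n\to\infty}\;m\sum_{h=k+1}^{6\ell}p_h\to0,\qquad k\to\infty .
\end{equation}
As $|\Gamma(h)|\le\min(p_h+p_0^2,\xi_h)$, it follows that
\begin{equation}\label{eq:Gamma}
\limsup_{n\to\infty}\;m\sum_{h>k}|\Gamma(h)|\le\kappa_k,\qquad
\sum_{h\ge0}|\Gamma(h)|\le\frac cm,\qquad\sum_{h\ge0}\gamma_A(h)<\infty .
\end{equation}

\subsection{A moment calculation}
\begin{lemma}\label{lem:var}
For $\ell<h<n$ we have $EZ_{n,h}^2\le c\,(1/m+m\varepsilon_n/h)$.
\end{lemma}
\begin{proof}
We have $EZ_{n,h}^2\le2m\sum_{t\ge0}|C_t|$, where $C_t=E\wt I_0\wt I_t\wt I_h\wt I_{t+h}-\Gamma(h)^2$. Apply \eqref{eq:cov} and $\Gamma(h)^2\le\xi_h$. For $t\le h/2$, separating $\{0,t\}$ from $\{h,t+h\}$ gives $|C_t|\le\Gamma(t)^2+c\varepsilon_n/h^2$. For $h/2<t\le2h$, separating $0$ from the other indices gives $|C_t|\le c\varepsilon_n/h^2$. For $t>2h$ we have $|C_t|\le4\varepsilon_n/(t-h)^2$. Finally, $\sum_t\Gamma(t)^2\le c/m^2$ by \eqref{eq:Gamma}.
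\end{proof}

\subsection{Central limit theory for the sample extremogram}
It is sometimes easier to work with the uncentered indicators. Put
\[
W_{n,h}=(m/n)^{1/2}\sum_{t=1}^{n-h}(I_tI_{t+h}-p_h).
\]
Since $W_{n,h}-Z_{n,h}=p_0(m/n)^{1/2}\sum_{t=1}^{n-h}(\wt I_t+\wt I_{t+h})$, \eqref{eq:Gamma} yields
\begin{equation}\label{eq:ZW}
\|Z_{n,h}-W_{n,h}\|_2\le c/m,\qquad0\le h<n .
\end{equation}
The next limit theorem is due to Davis and Mikosch \cite{DM}. We include the usual blocking proof for completeness.

\begin{lemma}\label{lem:fidi}
For each $k$ we have $(Z_{n,0},\ldots,Z_{n,k})\std(Z_0,\ldots,Z_k)$, where $(Z_h)_{h\ge0}$ is a centered Gaussian sequence with covariances
\[
\sigma_{ij}=\gamma_A(i,j)+\sum_{l=1}^\infty\big[\gamma_A(i,l,l+j)+\gamma_A(j,l,l+i)\big].
\]
Moreover, $EZ_{n,h}^2\to\sigma_{hh}$ for each $h$, and $\sigma_{hh}\to0$ as $h\to\infty$.
\end{lemma}
\begin{proof}
Fix reals $b_0,\ldots,b_k$ and let $\zeta_t=\sum_{h=0}^kb_hI_tI_{t+h}$. In this proof $c$ may depend on $k$ and the $b_h$. By \eqref{eq:ZW}, $\sum_hb_hZ_{n,h}$ differs from $(m/n)^{1/2}\sum_{t=1}^n(\zeta_t-E\zeta_t)$ by $o(1)$ in $L^2$.

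We have $|\cov(\zeta_0,\zeta_t)|\le c(p_t+p_0^2)$, and $|\cov(\zeta_0,\zeta_t)|\le c\,\xi_{t-k}$ for $t>k$. Hence $\limsup_nm\sum_{t>j}|\cov(\zeta_0,\zeta_t)|\le c\kappa_j$. Together with regular variation at each fixed $t$, this shows that $\var(\sum_{t\in T}\zeta_t)\le c\,\#T/m$ for all finite sets $T$, and that
\[
\frac mL\var\Big(\sum_{t=1}^L\zeta_t\Big)\to\sum_{i,j=0}^kb_ib_j\sigma_{ij}\quad\text{whenever }L=L_n\to\infty .
\]
Taking $L=n$ gives the convergence of the variances.

Now choose $\lfloor n/(m+r+k)\rfloor\sim n/m$ intervals of length $m$ in $\{1,\ldots,n\}$, separated by gaps of length $r+k$. The remaining $o(n)$ indices are negligible in $L^2$. By \eqref{eq:cov}, treating the sums over the intervals as independent changes the characteristic function by at most $c(n/m)\xi_r\to0$. After normalization each of these sums is bounded by $c(m^3/n)^{1/2}\to0$. So Lindeberg's theorem and the Cram\'er--Wold device apply.

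Lastly, $\sigma_{hh}\le\gamma_A(h)+2\sum_{l\ge1}\min(\gamma_A(h),\gamma_A(l))\to0$ by dominated convergence.
\end{proof}

\subsection{The Fourier coefficients}
To treat $J_{n,A}$ and $\wh J_{n,A}$ together, let $\tau$ be either Lebesgue measure on the circle $\mathbb R/2\pi\mathbb Z$ or the measure with mass $2\pi/n$ at each Fourier frequency. Put
\[
\nu(d\la)=\one_{(0,\pi]}(\la)g(\la)\,\tau(d\la),\qquad\phi_h(x)=\int_{[0,x]}\cos(h\la)\,\nu(d\la).
\]
Then $\phi_h=\psi_h$ in the first case and $\phi_h=\wh\psi_h$ in the second. For integers $H\ge1$ let
\[
B_H=\{1\le h<n:\ H\le\min(h,n-h)<2H\}.
\]
We have $\#B_H\le2H$, and $B_1,B_2,B_4,\ldots$ partition $\{1,\ldots,n-1\}$.

\begin{lemma}\label{lem:fourier}
Let $g$ be $1/2$-H\"older continuous. For complex $b_t$ and $x\le y$ in $\Pi$,
\begin{gather}
\int\Big|\sum_{t=1}^nb_te^{it\la}\Big|^2\nu(d\la)\le c\sum_{t=1}^n|b_t|^2,\label{eq:F1}\\
\sum_{h=1}^{n-1}(\phi_h(y)-\phi_h(x))^2\le c\,\nu(x,y],\qquad\sum_{h\in B_H}\phi_h(x)^2\le\frac cH .\label{eq:F2}
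\end{gather}
Consequently, for any real random variables $z_h$,
\begin{equation}\label{eq:CS}
\Big\|\sum_{h\in B_H}z_h\phi_h\Big\|\le c\max_{h\in B_H}|z_h|,\qquad
E\Big\|\sum_{h\in B_H}z_h\phi_h\Big\|\le c\max_{h\in B_H}\|z_h\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
The functions $e^{ih\la}$, $1\le h\le n$, are orthogonal in $L^2(\tau)$ with squared norm $2\pi$. This gives \eqref{eq:F1} and, by Bessel's inequality, the first part of \eqref{eq:F2}.

For the second part we may assume $H\le n/2$. Let $f=g\one_{(0,x]}$ on the circle and $u=\omega_n(j)$ with $j=\lceil n/(8H)\rceil$. Then $u\le c/H$, and $\tau$ is invariant under rotation by $u$. The function $f(\cdot+u)-f$ is bounded, and it is $O(u^{1/2})$ outside two arcs of $\tau$-measure $O(u)$. By Bessel's inequality,
\[
\sum_{h=1}^{n-1}|e^{ihu}-1|^2\phi_h(x)^2\le2\pi\int|f(\la+u)-f(\la)|^2\,\tau(d\la)\le c/H .
\]
For $h\in B_H$ we have $\min(h,n-h)\,j/n\in[1/8,3/4]$, so $|e^{ihu}-1|\ge2\sin(\pi/8)$. This proves \eqref{eq:F2}. By the Cauchy--Schwarz inequality, the supremum norm in \eqref{eq:CS} is at most $c(H^{-1}\sum_{h\in B_H}z_h^2)^{1/2}$, and both bounds follow.
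\end{proof}

\subsection{A maximal inequality}
We write $|M|$ for the total variation norm of a signed measure $M$. The following lemma is proved in Section~\ref{sec:max}.

\begin{lemma}\label{lem:max}
Let $M_1,\ldots,M_N$ be random finite signed measures on $\Pi$, each with finitely many possible values. Assume that the strong mixing coefficient of $\sigma(M_1,\ldots,M_{j-1})$ and $\sigma(M_j)$ is at most $1/N$ for every $j$. If $b>0$ is a constant with $\max_j|M_j|\le b$ and $\sum_jE|M_j|^2\le b^2$, then, for an absolute constant $c$,
\[
E\sup_{x\in\Pi}\Big|\sum_{j=1}^N(M_j-EM_j)[0,x]\Big|\le c\,b .
\]
\end{lemma}

\section{Functional central limit theorem for the integrated periodogram}\label{sec:fclt}
Let $\bbc(\Pi)$ be the space of continuous functions on $\Pi$ with the norm $\|\cdot\|$.

\begin{theorem}\label{thm:main}
Let $(X_t)$ and $A$ be as in Section~\ref{sec:setting}, assume {\rm(M1)}, and let $g\ge0$ be $\beta$-H\"older continuous for some $\beta\in[1/2,1]$. With $(Z_h)$ from Lemma~\ref{lem:fidi}, the series
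\[
G=\psi_0Z_0+2\sum_{h=1}^\infty\psi_hZ_h,\qquad
G^\circ=\frac2{\gamma_A(0)}\sum_{h=1}^\infty\psi_h\big(Z_h-\rho_A(h)Z_0\big)
\]
converge in $\bbc(\Pi)$ in mean, hence in distribution. In the uniform topology,
\begin{align}
(n/m)^{1/2}\big(J_{n,A}-EJ_{n,A}\big)&\std G,\label{eq:main1}\\
(n/m)^{1/2}\big(J^\circ_{n,A}-EJ_{n,A}/E\wt\gamma_A(0)\big)&\std G^\circ.\label{eq:main2}
\end{align}
Both relations remain true with $\wh J_{n,A},\wh J^\circ_{n,A}$ in place of $J_{n,A},J^\circ_{n,A}$.
\end{theorem}

The discretized processes are step functions. We show that their uniform distance from the left-hand sides of \eqref{eq:main1} and \eqref{eq:main2} tends to zero in probability. By tightness, their linear interpolations then converge in $\bbc(\Pi)$ as well. The summability of $\gamma_A$, which is assumed in \cite{MZ}, is automatic by \eqref{eq:Gamma}.

\begin{remark}\label{rem:center}
In \cite{MZ} the standardized statements have $mp_0$ where \eqref{eq:main2} has $E\wt\gamma_A(0)=mp_0(1-p_0)$. In that form they are false. For example, if $g\equiv1$ then $J^\circ_{n,A}(\pi)=\pi$ and $EJ_{n,A}(\pi)=\pi mp_0(1-p_0)$, so that under (M1)
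\[
(n/m)^{1/2}\Big(J^\circ_{n,A}(\pi)-\frac{EJ_{n,A}(\pi)}{mp_0}\Big)=\pi p_0(n/m)^{1/2}\sim\pi\gamma_A(0)(n/m^3)^{1/2}\to\infty .
\]
One may instead keep the centering of \cite{MZ} and standardize by $(m/n)\sum_{t=1}^nI_t$. The limit is again $G^\circ$, by the proof below with $W_{n,0}$ in place of $Z_{n,0}$.
\end{remark}

\begin{remark}
Some input beyond covariance bounds, such as Lemma~\ref{lem:max}, appears to be needed in \cite[Section 6]{MZ} too. There the contribution of the lags $2^q\le h<2^{q+1}$ is found to decay geometrically in $q$, using only a bound for the average of $|\cov(Z_{n,h},Z_{n,s})|$ over these lags. Such a bound would also hold if all the $Z_{n,h}$ were one and the same variable. But $\sum_{h=2^q}^{2^{q+1}-1}\sin(hx)/h\ge\sin(1)\log2$ at $x=2^{-q}$, so in that case there is no decay for $g\equiv1$.
\end{remark}

\section{Proof of Lemma~\ref{lem:max}}\label{sec:max}
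By scaling and the Jordan decomposition we may assume that $b=1$ and $M_j\ge0$. We replace each measure by a single atom, round its position, and couple with independent atoms. Throughout, $v$ ranges over $\{1,\frac12,\frac14,\ldots\}$.

\emph{Atoms.} Let $V_j$ be the least $v\ge|M_j|$, with $V_j=0$ if $M_j=0$. Then $\sum_jEV_j^2\le4$. Given all the measures, draw $U_1,\ldots,U_N$ independently, where $U_j$ has distribution $M_j/V_j$ on $\Pi$ and takes the value $4$ with the remaining probability ($U_j=4$ if $V_j=0$). The conditional mean of $V_j\one\{U_j\le x\}$ is $M_j[0,x]$. By Jensen's inequality it suffices to bound
\[
\Phi(V,U)=E\sup_{x\in\Pi}\Big|\sum_j\big(V_j\one\{U_j\le x\}-EV_j\one\{U_j\le x\}\big)\Big| .
\]

\emph{Rounding.} The measure $\sum_jP(V_j=v,\,U_j\in\cdot)$ has mass at most $4v^{-2}$. Let $Q_v$ consist of $0$, $4$ and its quantiles at the multiples of $v^{-1/2}$. Then $\#Q_v\le6v^{-3/2}$, and each open interval between neighboring points of $Q_v$ has mass at most $v^{-1/2}$. Round $U_j$ down and up to the nearest points $U_j^-\le U_j\le U_j^+$ of $Q_{V_j}$, with $U_j^\pm=4$ if $V_j=0$. For every $x$,
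\[
\sum_jEV_j\one\{U_j^-\le x<U_j^+\}\le\sum_vv\cdot v^{-1/2}\le4 .
\]
Since $\one\{U_j^+\le x\}\le\one\{U_j\le x\}\le\one\{U_j^-\le x\}$, we get $\Phi(V,U)\le\Phi(V,U^-)+\Phi(V,U^+)+4$.

\emph{Coupling.} Fix one of the two signs. The variable $K_j=(V_j,U_j^\pm)$ takes finitely many values $a$. Put
\[
\Delta_j(a)=P(K_j=a\mid K_1,\ldots,K_{j-1})-P(K_j=a).
\]
If $|f|\le1$, then $E|\sum_af(a)\Delta_j(a)|$ is the covariance of $f(K_j)$ with a function of $K_1,\ldots,K_{j-1}$ bounded by $1$. By conditional independence, this covariance is unchanged if both variables are replaced by their conditional means given the measures. These are functions of $M_j$ and of $M_1,\ldots,M_{j-1}$, respectively, so the covariance is at most $4/N$ by \eqref{eq:cov}.

Let $f$ consist of independent random signs $\epsilon_a$ on $\{v\}\times Q_v$ and vanish elsewhere. Khintchine's inequality $(\sum d_a^2)^{1/2}\le\sqrt3\,E|\sum\epsilon_ad_a|$ and the Cauchy--Schwarz inequality give
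\begin{equation}\label{eq:khin}
E\sum_{a\in\{v\}\times Q_v}|\Delta_j(a)|\le c\,v^{-3/4}/N .
\end{equation}
Two distributions $p,q$ on a finite set have a coupling which puts mass $\min(p(a),q(a))$ at each diagonal point $(a,a)$. For $j=1,\ldots,N$, apply this to the conditional distribution of $K_j$ given $K_1,\ldots,K_{j-1}$ and to its unconditional distribution, with fresh randomization each time. We obtain variables $K_j^*=(V_j^*,U_j^*)$ such that $K_j^*$ is distributed as $K_j$, is independent of $K_1^*,\ldots,K_{j-1}^*$, and satisfies
\[
E\big|\one\{K_j=a\}-\one\{K_j^*=a\}\big|=E|\Delta_j(a)| .
\]
By \eqref{eq:khin}, $\Phi(V,U^\pm)\le\Phi(V^*,U^*)+c\sum_vv\cdot v^{-3/4}\le\Phi(V^*,U^*)+c$.

\emph{Independent atoms.} Symmetrization with independent random signs $\epsilon_j$ gives
\[
\Phi(V^*,U^*)\le2E\sup_{x\in\Pi}\Big|\sum_j\epsilon_jV_j^*\one\{U_j^*\le x\}\Big| .
\]
Condition on the $K_j^*$ and arrange the terms in increasing order of $U_j^*$. The supremum is then at most the largest absolute partial sum of the $\epsilon_jV_j^*$. Doob's $L^2$ inequality yields $\Phi(V^*,U^*)\le4(\sum_jEV_j^2)^{1/2}\le8$. \qed

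\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Everything follows from a tail estimate.

\begin{lemma}\label{lem:tail}
Under the conditions of Theorem~\ref{thm:main}, for $\phi_h=\psi_h$ and for $\phi_h=\wh\psi_h$,
\[
\delta_k:=\limsup_{n\to\infty}E\Big\|\sum_{h=k+1}^{n-1}\phi_hZ_{n,h}\Big\|\to0,\qquad k\to\infty .
\]
\end{lemma}

\begin{proof}
Let $v_k(h)=2(1-|h|/(2k))_+-(1-|h|/k)_+$. This trapezoid equals $1$ for $|h|\le k$ and vanishes for $|h|\ge2k$. With $w=v_\ell-v_k$, the sum in the lemma is
\[
\sum_{k<h<2k}v_k(h)\phi_hZ_{n,h}+\sum_{k<h<2\ell}w(h)\phi_hZ_{n,h}+\sum_{\ell<h<n}(1-v_\ell(h))\phi_hZ_{n,h}=R_1+R_2+R_3 .
\]
The lags in $R_1$ belong to $B_k$. By \eqref{eq:CS} and Lemma~\ref{lem:fidi},
\[
\limsup_{n\to\infty}E\|R_1\|\le c\sup_{h>k}\sigma_{hh}^{1/2}\to0,\qquad k\to\infty .
\]
Below, $H$ runs through the powers of $2$, and $R_{3,H}$ is the part of $R_3$ with $h\in B_H$.

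\medskip
\emph{Short lags.} The lags in $R_2$ meet $O(\log m)$ of the sets $B_H$. By \eqref{eq:ZW} and \eqref{eq:CS}, we may replace $Z_{n,h}$ by $W_{n,h}$ in $R_2$ at an expected cost of $O(m^{-1}\log m)$.

Cut $\{1,\ldots,n\}$ into consecutive intervals of length $2\ell$, the last possibly shorter. Let $S_j$ be the set of times $t$ in the $j$th interval with $I_t=1$, and let $S_j^+=S_{j-1}\cup S_j\cup S_{j+1}$, where missing sets are empty. Define
\[
P_j(\la)=\sum_{s\in S_j}\sum_{t\in S_j^+}w(t-s)\cos((t-s)\la),\qquad M_j(d\la)=(m/n)^{1/2}P_j(\la)\,\nu(d\la).
\]
Since $w$ is even and vanishes unless $k<|h|<2\ell$,
\begin{equation}\label{eq:blocks}
2\sum_{k<h<2\ell}w(h)\phi_h(x)W_{n,h}=\sum_j(M_j-EM_j)[0,x].
\end{equation}

The numbers $(1-|h|/k)_+$ are the Fourier coefficients of a probability density, the Fej\'er kernel. Hence $w(h)=\int_{-\pi}^\pi e^{-ih\theta}F(\theta)\,d\theta$ for some $F$ with $\int|F|\le6$. Writing $d_S(\la)=\sum_{t\in S}e^{it\la}$, we get
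\[
P_j(\la)=\operatorname{Re}\int_{-\pi}^\pi\overline{d_{S_j}(\la-\theta)}\,d_{S_j^+}(\la-\theta)\,F(\theta)\,d\theta .
\]
The Cauchy--Schwarz inequality and \eqref{eq:F1} give $\int|P_j|\,d\nu\le c\,\#S_j^+$. Also $P_j=0$ unless $S_j^+$ has diameter greater than $k$. Therefore
\begin{equation}\label{eq:mass}
|M_j|\le c\,(m/n)^{1/2}\,\#S_j^+\,\one\{\operatorname{diam}S_j^+>k\}\le c\,(m^3/n)^{1/2}\to0 .
\end{equation}

For a finite set $S$ of integers and $i\ge1$, let $N_i(S)$ count the pairs $(s,t)\in S^2$ with $|s-t|>i$. Then
\[
(\#S)^2\,\one\{\operatorname{diam}S>k\}\le2N_i(S)+(4i+2)^2N_k(S).
\]
Indeed, if $\#S\ge4i+2$ then $N_i(S)\ge\#S\,(\#S-2i-1)\ge(\#S)^2/2$, and otherwise the second term suffices. There are at most $n/\ell$ intervals, and $EN_i(S_j^+)\le12\ell\sum_{h=i+1}^{6\ell}p_h$. So \eqref{eq:mass} and \eqref{eq:kappa} yield
\[
\limsup_{n\to\infty}\sum_jE|M_j|^2\le c\,(\kappa_i+i^2\kappa_k),
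\]
with $c$ independent of $i$ and $k$.

Split the sum on the right of \eqref{eq:blocks} according to $j$ modulo $4$. Within each class the measures depend on stretches of $(X_t)$ at distance at least $2\ell$ from each other, and $\xi_{2\ell}\le\ell/n$ by \eqref{eq:ell}. Thus Lemma~\ref{lem:max} applies to each class, and
\[
\limsup_{n\to\infty}E\|R_2\|\le c\,(\kappa_i+i^2\kappa_k)^{1/2}.
\]
This tends to zero when first $k\to\infty$ and then $i\to\infty$.

\medskip
\emph{Intermediate lags.} By \eqref{eq:CS} and Lemma~\ref{lem:var},
\[
E\|R_{3,H}\|\le c\,m^{-1/2}+c\,(m\varepsilon_n/H)^{1/2}\,\one\{H>\ell/2\}.
\]
Here we used that for $H\le\ell/2$ any lag $h>\ell$ in $B_H$ is at least $n/2$, so that $m/h\le1/m$. By \eqref{eq:ell},
\[
\sum_{H\le m^{12}}E\|R_{3,H}\|\le c\,m^{-1/2}\log m+c\,(m\varepsilon_n/\ell)^{1/2}\to0 .
\]

\medskip
\emph{Long lags.} Let $m^{12}<H\le n/2$, so that $v_\ell=0$ on $B_H$. We claim that
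\begin{equation}\label{eq:long}
E\|R_{3,H}\|\le c\,m^{3/2}H^{-1/6}.
\end{equation}
These bounds sum to $O(m^{-1/2})$, so \eqref{eq:long} will complete the proof of the lemma.

Put $Y_t=I_t-E(I_t\mid\mathcal F_{t-\ell})$ and $Z_h'=(m/n)^{1/2}\sum_{t=h+1}^nY_tY_{t-h}$. Then $|Y_t|\le1$, and $EZ_h'=0$ for $h\in B_H$. By \eqref{eq:cov} and \eqref{eq:ell}, the variable $D=\sum_{t=1}^n|\wt I_t-Y_t|$ has mean $ED\le4n\xi_\ell\le m$. Moreover,
\[
\max_{h\in B_H}|Z_{n,h}-Z_h'|\le2(m/n)^{1/2}(D+ED).
\]
By the first part of \eqref{eq:CS}, replacing $Z_{n,h}$ by $Z_h'$ in $R_{3,H}$ has expected cost at most $c\,m^{3/2}n^{-1/2}$, which \eqref{eq:long} allows.

For martingale differences, Burkholder's inequality \cite{Bu} gives $\|\sum\zeta_t\|_4^2\le c\|\sum\zeta_t^2\|_2\le c\sum\|\zeta_t\|_4^2$. Splitting the indices modulo $\ell$, we see that
\[
\Big\|\sum_t\zeta_t\Big\|_4^2\le c\,\ell\sum_t\|\zeta_t\|_4^2
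\]
whenever $\zeta_t$ is $\mathcal F_t$-measurable and $E(\zeta_t\mid\mathcal F_{t-\ell})=0$. Given reals $b_h$, apply this first to the $\mathcal F_{t-\ell}$-measurable sum $L_t=\sum_{h\in B_H,\,h<t}b_hY_{t-h}$ and then to $\sum_{t=1}^nY_tL_t$. Since $\ell\le m$, the result is
\begin{equation}\label{eq:L4}
\Big\|\sum_{h\in B_H}b_hZ_h'\Big\|_4\le c\,m^{3/2}\Big(\sum_{h\in B_H}b_h^2\Big)^{1/2}.
\end{equation}

Let $\eta=H^{-4/3}$. Divide $\Pi$ into at most $c/\eta$ classes according to the value of $\lfloor\nu[0,x]/\eta\rfloor$, and pick a point $x_i$ in each class. By the first part of \eqref{eq:F2} and the Cauchy--Schwarz inequality,
\[
\Big\|\sum_{h\in B_H}\phi_hZ_h'\Big\|\le\Big(\sum_i\Big|\sum_{h\in B_H}\phi_h(x_i)Z_h'\Big|^4\Big)^{1/4}+c\,\Big(\eta\sum_{h\in B_H}(Z_h')^2\Big)^{1/2}.
\]
By \eqref{eq:L4} and the second part of \eqref{eq:F2}, the right-hand side has mean at most
\[
c\,m^{3/2}\big(\eta^{-1/4}H^{-1/2}+(\eta H)^{1/2}\big)=2c\,m^{3/2}H^{-1/6}.
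\]
This proves \eqref{eq:long}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:main}]
The left-hand side of \eqref{eq:main1} is
\[
T_n=\psi_0Z_{n,0}+2\sum_{h=1}^{n-1}\psi_hZ_{n,h}.
\]
Let $T_{n,k}$ and $G_k$ be the partial sums of $T_n$ and $G$ up to lag $k$. Lemma~\ref{lem:fidi} gives $(Z_{n,0},T_{n,k})\std(Z_0,G_k)$ for each $k$, and
\[
E\|G_k-G_{k'}\|\le\liminf_{n\to\infty}E\|T_{n,k}-T_{n,k'}\|\le2(\delta_k+\delta_{k'}).
\]
By Lemma~\ref{lem:tail}, $G_k$ converges in mean to a $\bbc(\Pi)$-valued limit $G$, and we have $\lim_k\limsup_nE\|T_n-T_{n,k}\|=0$. The standard approximation theorem for weak convergence \cite[Theorem 3.2]{Bi} now gives
\begin{equation}\label{eq:joint}
(Z_{n,0},T_n)\std(Z_0,G)\quad\text{in }\mathbb R\times\bbc(\Pi),
\end{equation}
which contains \eqref{eq:main1}.

Define $\wh T_n$ like $T_n$, with $\wh\psi_h$ in place of $\psi_h$. For fixed $h$, uniform continuity of the integrand gives $\|\wh\psi_h-\psi_h\|\to0$. Hence the two cases of Lemma~\ref{lem:tail} imply $E\|\wh T_n-T_n\|\to0$.

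Finally, $E\wt\gamma_A(h)=(1-h/n)\,m\Gamma(h)\to\gamma_A(h)$, and the functions $\psi_h,\wh\psi_h$ are uniformly bounded. By \eqref{eq:Gamma}, both $EJ_{n,A}$ and $E\wh J_{n,A}$ converge uniformly to
\[
J_A=\psi_0\gamma_A(0)+2\sum_{h=1}^\infty\psi_h\gamma_A(h).
\]
Also $\wt\gamma_A(0)\to\gamma_A(0)>0$ in probability, by Lemma~\ref{lem:fidi}. By \eqref{eq:joint}, the left-hand side of \eqref{eq:main2} satisfies
\[
\frac1{\wt\gamma_A(0)}\Big(T_n-Z_{n,0}\frac{EJ_{n,A}}{E\wt\gamma_A(0)}\Big)\std\frac1{\gamma_A(0)}\Big(G-Z_0\frac{J_A}{\gamma_A(0)}\Big)=G^\circ .
\]
The series for $G^\circ$ converges in mean because the one for $G$ does and the one for $J_A$ converges uniformly. Replacing $T_n$ and $EJ_{n,A}$ by $\wh T_n$ and $E\wh J_{n,A}$ changes the left-hand side by $o_P(1)$ in the uniform norm, which settles the discretized version.
\end{proof}

\end{document}
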